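\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Density of lump type solutions]{Density of lump type solutions among the traveling waves of the KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling waves of the KP-I equation solve the elliptic Boussinesq equation. Those with algebraic decay, the lump type solutions, are known to be rational. We describe the traveling waves on which no condition at infinity is imposed. A bounded function on the plane is a traveling wave if and only if it is a locally uniform limit of lump type solutions of the same speed, and the same holds for functions of subquadratic growth. We also prove that the cross sections of lump type solutions are dense in $C(\R)$, and that every traveling wave with bounded velocity field has an entire tau function. The first result is a nonlinear analogue of Runge's theorem.
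\end{abstract}

\maketitle

\section{Introduction}

The KP-I equation
\[
\partial_x\left(\partial_tU+\partial_x^3U+3\partial_x(U^2)\right)-\partial_y^2U=0
\]
was introduced in \cite{KP} as a model for weakly two dimensional long waves in media with positive dispersion. For $U=u(x-t,y)$ it becomes the elliptic Boussinesq equation
\begin{equation}\label{Bous}
\partial_x^2\left(\partial_x^2u+3u^2-u\right)-\partial_y^2u=0\quad\text{in }\R^2.
\end{equation}
Any other speed, of either sign, is reduced to this one by adding a constant to $u$. All solutions of (\ref{Bous}) considered below are real valued.

\medskip

Write $u=2\partial_x^2\ln\tau$. The polynomial $\tau=x^2+y^2+3$ gives the classical lump \cite{Manakov,SA}, and polynomials of degree $k(k+1)$ giving regular solutions were found in \cite{PS,GPS}; see also \cite{CD}. A solution which decays at some algebraic rate is said to be of \emph{lump type}. Liu, Wei and Yang \cite{LWY} showed that every such solution comes from a polynomial of degree $k(k+1)$, and deduced the uniqueness of the ground state. The spectral properties of the solutions of degree $2$ and $6$ are studied in \cite{LW,LWY2}.

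\medskip

Most known solutions of (\ref{Bous}) do not decay. They include the constants, line solitons of every slope, cnoidal waves, the periodic chains of lumps of \cite{Zaitsev} and their superpositions \cite{LGZZ}, and quasiperiodic theta function solutions \cite{DN}. The inverse scattering theory of the Boussinesq equation \cite{DTT,CL} requires decay in $x$, and so does not cover this class. The classification of solutions with zero or nonzero conditions at infinity is one of the questions raised in \cite{LWY}.

\medskip

Our main result describes all these solutions at once, with no condition at infinity other than a bound on the growth.

\begin{theorem}\label{main}
Let $u:\R^2\to\R$ be continuous. Assume that for every $b>0$ there are $C>0$ and $\alpha<2$ such that
\begin{equation}\label{growth}
|u(x,y)|\le C(1+|x|)^\alpha\quad\text{for }x\in\R,\ |y|\le b.
\end{equation}
Then $u$ solves (\ref{Bous}) in the sense of distributions if and only if there are lump type solutions $u_n=2\partial_x^2\ln\tau_n$ of (\ref{Bous}), with $\tau_n$ positive polynomials, such that $u_n\to u$ locally uniformly. In this case the convergence holds in $C^\infty_{loc}(\R^2)$.
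\end{theorem}

In particular, the bounded traveling waves are exactly the bounded functions in the closure of the lump type solutions. The $\tau_n$ are the explicit Gram determinants of Section 2. All the $u_n$ have the same speed and finite energy, and they tend to zero at infinity, whatever the behavior of $u$ may be.

Theorem \ref{main} shows that the rigidity found in \cite{LWY} is a purely global phenomenon. The next result shows that along a line there is no local constraint at all.

\begin{theorem}\label{trace}
For every continuous $f:\R\to\R$ there are lump type solutions $u_n$ of (\ref{Bous}) such that $u_n(\cdot,0)\to f$ locally uniformly on $\R$.
\end{theorem}

Consequently, the finite energy traveling waves of a fixed speed satisfy no uniform bound, either from above or from below.

Equation (\ref{Bous}) is equivalent to the system $v_x=u_y$, $v_y=(u_{xx}+3u^2-u)_x$, in which $v$ plays the role of the transverse velocity. When $v$ is bounded too, the polynomial tau function of \cite{LWY} has the following counterpart.

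\begin{theorem}\label{entire}
Let $u$ be a solution of (\ref{Bous}) such that $u$ and $v$ are bounded. Then $u=2\partial_x^2\ln\tau$, where $\tau$ is an entire function on $\C^2$ without zeros on $\R^2$. In particular $u$ extends meromorphically to $\C^2$.
\end{theorem}

For linear elliptic equations, approximation theorems of Runge type go back to Lax \cite{Lax} and Malgrange \cite{Malgrange}. For integrable equations, the closest results we know are the following. Segal and Wilson \cite{SW} observed that the points giving rational solutions are dense in their Grassmannian. Those rational solutions are in general complex and singular, and the statement concerns only solutions already known to come from the Grassmannian. For the KdV equation, Lundina and Marchenko \cite{Lundina,Marchenko} described the closure of the multisolitons with bounded spectrum; see also \cite{Kotani}. Here we start from an arbitrary solution of the PDE, and the approximating solutions must be real and regular, with spectral singularities at prescribed points.

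\medskip

Some questions are left open. We do not know whether a growth condition is needed in Theorem \ref{main}, nor whether a bounded $u$ can be approximated by uniformly bounded $u_n$. The proof gives no bound on the degree of $\tau_n$.

\medskip

The proof has three steps. After rescaling, $u$ is small on a large square. Because (\ref{Bous}) is elliptic, for each large spectral parameter the Lax pair has an exponential dichotomy in at least one of the directions $x,y$. This yields a wave function which is holomorphic outside a circle and has an exponentially small error. As in the robust inverse scattering transform of Bilman and Miller \cite{BM}, used in \cite{LWY}, all the spectral data are then carried by this circle. Next we use the Hermitian form of signature $(2,1)$ associated with the Lax pair, together with the Weyl subspaces of a long interval. They reduce the data to a $2\times2$ loop and a scalar loop on the boundary of a half disc, and these loops are subject to no reality condition. Finally, we approximate the loops by loops which are singular only at one branch point of the spectral curve of $u=0$, in the spirit of the density of polynomial loops \cite{PrS}. The new loops correspond to lump type solutions, and a small norm Riemann--Hilbert estimate compares these solutions with $u$.

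\medskip

Section 2 contains the construction of the lump type solutions. The direct problem is treated in Section 3 and the inverse problem in Section 4. The three theorems are proved in Section 5.

\section{Lump type solutions and their wave functions}

It is convenient to keep a parameter $\kappa\ge0$ and to study
\begin{equation}\label{B}
3u_{yy}=\left(u_{xx}+3u^2-12\kappa^2u\right)_{xx}.
\end{equation}
If $u$ solves (\ref{Bous}), then $u(x,y/\sqrt3)$ solves (\ref{B}) with $12\kappa^2=1$. If $u$ solves (\ref{B}), then
\begin{equation}\label{scale}
u_K(x,y):=K^{-2}u\left(x/K,y/K^2\right)
\end{equation}
solves (\ref{B}) with $\kappa/K$ in place of $\kappa$. From now on $v$ is normalized by
\begin{equation}\label{sys}
4v_x=3u_y,\qquad 4v_y=\left(u_{xx}+3u^2-12\kappa^2u\right)_x.
\end{equation}
Put
\[
D=-i\partial_x,\quad q=3\kappa^2-\tfrac32u,\quad H=D^2-u,\quad L=D^3+\tfrac12(qD+Dq)+v.
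\]
A direct computation shows that (\ref{sys}) is equivalent to $iL_y=HL-LH$. This is the compatibility condition of the Lax pair
\begin{equation}\label{Laxpair}
L\psi=\lambda\psi,\qquad i\psi_y=H\psi.
\end{equation}
We write $z=(x,y)$, $f^*(k)=\overline{f(\bar k)}$, and
\[
\lambda(k)=k^3+3\kappa^2k,\qquad\theta(z,k)=kx-k^2y.
\]
For $u=v=0$, the function $e^{i\theta}$ solves (\ref{Laxpair}) with $\lambda=\lambda(k)$.

Let $\kappa>0$, so that $i\kappa$ is a simple critical point of $\lambda(k)$. Let $\OO$ be the space of germs of holomorphic functions at $k=i\kappa$. We call a subspace $\Lambda\subset\OO$ \emph{admissible} if it contains $(k-i\kappa)^j\OO$ for some $j$ and $\lambda(k)\Lambda\subset\Lambda$. Such a space is the common kernel of finitely many functionals
\[
\beta_j(f)=f^{(d_j)}(i\kappa)+\text{derivatives of lower order at }i\kappa,\qquad d_1<\dots<d_r.
\]
Define $\varphi_j(z)=\beta_j(e^{i\theta(z,\cdot)})$ and
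\[
\Gamma_{jl}(z)=\int_x^{\infty}\varphi_j(t,y)\overline{\varphi_l(t,y)}\,dt,\qquad u_\Lambda=2\partial_x^2\ln\det\Gamma,
\]
with $u_\Lambda=0$ if $r=0$. The space $\Lambda=\{f:f'(i\kappa)=0\}$ gives the classical lump. This is the binary Darboux construction, see for instance \cite{ACTV}. We include the proof of the properties that we need.

\begin{lemma}\label{lump}
The function $u_\Lambda$ is a real solution of (\ref{B}). It equals $2\partial_x^2\ln\tau$ for a positive polynomial $\tau$, and $u_\Lambda=O(|z|^{-2})$ at infinity. There is a function $\psi_\Lambda(z,k)$ such that $e^{-i\theta}\psi_\Lambda$ is rational in $k$, equals $1$ at $k=\infty$ and has no pole other than $-i\kappa$, and such that
\begin{gather}
\psi_\Lambda\in\Lambda,\qquad\Res_{k=i\kappa}f\psi_\Lambda^*\,dk=0\quad\text{for all }f\in\Lambda,\label{cond}\\
\frac{D\psi_\Lambda}{\psi_\Lambda}=k+\frac{u_\Lambda}{2k}+O(k^{-2})\quad\text{as }k\to\infty.\label{mlump}
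\end{gather}
\end{lemma}

\begin{proof}
Let $w=x-2i\kappa y$. Then $\varphi_j=p_j(z)e^{-\kappa x+i\kappa^2y}$, where $p_j$ is $(iw)^{d_j}$ plus a polynomial of lower total degree. Therefore
\[
\tau:=e^{2r\kappa x}\det\Gamma=\frac1{r!}\int_{(0,\infty)^r}\left|\det\left(p_j(x+t_l,y)\right)\right|^2e^{-2\kappa\sum t_l}\,dt
\]
is a polynomial. It is positive because the $p_j(\cdot,y)$ have distinct degrees. Expand the determinant in powers of the $t_l$. Its part of highest degree in $z$ is a multiple of the Vandermonde determinant of the $t_l$ times the Wronskian of the $w^{d_j}$. This Wronskian is a nonzero multiple of $w^d$, with $d=\sum d_j-r(r-1)/2$. Hence the leading part of $\tau$ is a positive multiple of $|w|^{2d}$, and the decay follows.

Now set
\[
\omega_l(z,k)=\int_x^\infty e^{i\theta(t,y,k)}\overline{\varphi_l(t,y)}\,dt,\qquad
\psi_\Lambda=e^{i\theta}-\sum_{j,l}\omega_l\,(\Gamma^{-1})_{lj}\,\varphi_j .
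\]
The function $e^{-i\theta}\omega_l$ is rational in $k$, has its only pole at $-i\kappa$, and equals $i\bar\varphi_l/k+O(k^{-2})$ at infinity. Thus
\[
e^{-i\theta}\psi_\Lambda=1+\frac{i\,\partial_x\ln\det\Gamma}{k}+O(k^{-2}),
\]
which gives (\ref{mlump}). Since $\beta_j(\omega_l)=\Gamma_{jl}$, we have $\beta_j(\psi_\Lambda)=0$ for all $j$. Moreover, $\omega_l^*(k)$ is obtained by applying $\beta_l$, in the variable $k'$, to
$ie^{i\theta(z,k')-i\theta(z,k)}/(k'-k)$. By Cauchy's formula, $\Res_{i\kappa}f\omega_l^*\,dk=-i\beta_l(f)$. This proves (\ref{cond}).

The conditions (\ref{cond}) are preserved by $\partial_x$, $\partial_y$ and multiplication by $\lambda(k)$. Suppose that $e^{i\theta}\rho$ satisfies them, where $\rho$ is rational, vanishes at infinity and has no pole other than $-i\kappa$. Then
\[
\int_\R|\rho|^2dk=2\pi i\Res_{i\kappa}(e^{i\theta}\rho)(e^{i\theta}\rho)^*dk=0,
\]
so $\rho=0$. Take $u=u_\Lambda$ in $H$ and $L$. By (\ref{mlump}), the functions $(i\partial_y-H)\psi_\Lambda$ and, for a suitable $v(z)$, $(L-\lambda(k))\psi_\Lambda$ are $e^{i\theta}O(k^{-1})$. Hence they vanish. The operator $iL_y-HL+LH$ then annihilates $\psi_\Lambda$ for all $k$, so it is zero, and (\ref{B}) follows.
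\end{proof}

The family $\{u_\Lambda\}$ is preserved by the scaling (\ref{scale}), which rescales $k$.

\section{Direct scattering of the Boussinesq equation on a large square}

Let $Q_S=[-S,S]^2$. In Sections 3 and 4 we assume that $(u,v)$ is a smooth real solution of (\ref{sys}) on $Q_S$ and that
\begin{equation}\label{small}
\kappa+\|u\|_{C^3(Q_S)}+\|v\|_{L^\infty(Q_S)}\le\varepsilon,\qquad S\ge S_0.
\end{equation}
Here $\varepsilon$ is a small absolute constant, and $S_0$ is a large one chosen after $\varepsilon$. The letters $c,C$ denote positive absolute constants which may change from line to line. In particular, they do not depend on $\kappa$.

\subsection{The first order system}

In terms of $Y=(\psi,D\psi,D^2\psi+\frac q2\psi)^T$, the Lax pair reads
\begin{equation}\label{first}
Y_x=iAY,\qquad Y_y=-iBY,
\end{equation}
where, with $s=\frac32\kappa^2+\frac14u$,
\[
A=\begin{pmatrix}0&1&0\\-\frac q2&0&1\\ \lambda-v&-\frac q2&0\end{pmatrix},\qquad
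B=\begin{pmatrix}-s&0&1\\ \lambda-v+\frac i4u_x&\frac u2-3\kappa^2&0\\ \frac14(u_{xx}+q^2)&\lambda-v-\frac i4u_x&-s\end{pmatrix}.
\]
This system is compatible. Let $\Phi(z,\lambda)$ be its fundamental matrix with $\Phi(0,\lambda)=I$. It is entire in $\lambda$, and $|\Phi^{\pm1}|\le Ce^{C|z|}$ for $|\lambda|\le1$.

Let $J$ be the $3\times3$ matrix with ones on the antidiagonal and zeros elsewhere. Put
\[
\langle Y,Z\rangle=Z^\dagger JY,\qquad g^\#(\lambda)=Jg(\bar\lambda)^\dagger J,
\]
where $\dagger$ is the conjugate transpose. The form $\langle\cdot,\cdot\rangle$ has signature $(2,1)$. A matrix preserving it is called $J$-unitary. We have $A^\#=A$ and $B^\#=B$, hence $\Phi^\#\Phi=I$. Solutions of (\ref{first}) satisfy
\begin{equation}\label{mono}
\partial_x\langle Y,Y\rangle=-2\im\lambda\,|Y_1|^2.
\end{equation}

Let $A_0,B_0,\Phi_0$ be the matrices corresponding to $u=v=0$, and let
\[
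e(k)=\left(1,\ k,\ k^2+\tfrac32\kappa^2\right)^T.
\]
For $\lambda=\lambda(k)$ we have $A_0e(k)=ke(k)$ and $\Phi_0e(k)=e^{i\theta}e(k)$. Also,
\begin{equation}\label{gram}
\langle e(k),e(\bar l)\rangle=e(l)^TJe(k)=\frac{\lambda(k)-\lambda(l)}{k-l},
\end{equation}
which means $\lambda'(k)$ when $l=k$. A function $f$ holomorphic on the preimage under $\lambda(k)$ of an open set can be written uniquely as $f(k)=\mathbf a(\lambda(k))e(k)$, with $\mathbf a$ a holomorphic row vector. Suppose the set is a neighborhood of infinity. The three terms of $\mathbf ae$ have orders which are distinct modulo $3$, so they cannot cancel. Therefore
\begin{equation}\label{order}
f=k^{j-1}\left(1+O(k^{-1})\right)\ \Longrightarrow\ \mathbf a\text{ is bounded},\ \ \mathbf a_j(\infty)=1,\ \ \mathbf a_l(\infty)=0\ \ (l>j),
\end{equation}
for $j=1,2,3$.

\subsection{An approximate wave function}

We shall use the following standard fact about exponential dichotomies. Let $\Delta$ be a constant diagonal matrix with $|\re\Delta_{jj}|\ge\sigma>0$. On $[-T,T]$, let $\mathcal K$ be the inverse of $\partial_t-\Delta$ obtained by integrating the stable components from $-T$ and the unstable ones from $T$. Then $\|\mathcal K\|_{L^\infty\to L^\infty}\le1/\sigma$. If $w'=(\Delta+b(t))w+r(t)$ with $|b|\le\sigma/4$, then
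\begin{equation}\label{dich}
|w(t)|\le Ce^{-\sigma(T-|t|)/2}\sup|w|+C\sigma^{-1}\sup|r|.
\end{equation}
Indeed, $\mathcal Kb$ has norm at most $1/2$, both in $L^\infty$ and in $L^\infty$ with the weight $\cosh(\sigma t/2)$.

\begin{proposition}\label{wave}
For $z\in Q_{S/4}$ there is a vector $X(z,k)=(1,m,n)^T$, holomorphic in $|k|>1/2$ and $C^1$ in $z$, with the following properties.
\begin{itemize}
\item[(a)] We have $|m-k|\le C\varepsilon/|k|$ and $|n-k^2-\frac32\kappa^2|\le C\varepsilon$. As $k\to\infty$,
\[
m=k+\frac u{2k}+O(k^{-2}),\qquad n-s=k^2+O(k^{-1}).
\]
\item[(b)] If $\lambda=\lambda(k)$ and $|\lambda|=1$, then
\[
X_x=i(A-m)X+O(e^{-cS}),\qquad X_y=-i(B-n+s)X+O(e^{-cS}).
\]
\item[(c)] If $k\ne l$, $\lambda(k)=\lambda(l)$ and $|\lambda(k)|=1$, then $\langle X(0,k),X(0,\bar l)\rangle=O(e^{-cS})$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The Riccati equations.} For $|k|>1/2$, the other two roots $k',k''$ of $\lambda(\cdot)=\lambda(k)$ are holomorphic in $k$ and equal $e^{\pm2\pi i/3}k\,(1+O(\varepsilon^2))$. Write
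\[
Y=w_1e(k)+w_2e(k')+w_3e(k''),\qquad p=(w_2/w_1,\,w_3/w_1).
\]
The matrices $A-A_0$ and $B-B_0$ are $O(\varepsilon)$ and do not depend on $\lambda$. The first is strictly lower triangular and the second is lower triangular. The matrix $(e(k),e(k'),e(k''))$ is $\diag(1,k,k^2)$ times a matrix which is bounded together with its inverse. So, with $\partial_1=\partial_x$ and $\partial_2=\partial_y$, the system (\ref{first}) gives
\begin{equation}\label{ric}
\partial_jp=F^j(z,p):=\Delta_jp+f^j(z,p),\qquad j=1,2,
\end{equation}
where
\[
\Delta_1=i\diag(k'-k,\,k''-k),\qquad\Delta_2=-i\diag(k'^2-k^2,\,k''^2-k^2).
\]
Here $f^j$ is a quadratic polynomial in $p$. Its coefficients are holomorphic in $k$, and they and their first $z$-derivatives are $O(\varepsilon|k|^{j-2})$. The compatibility of (\ref{first}) gives
\begin{equation}\label{flat}
\partial_2F^1+F^1_pF^2=\partial_1F^2+F^2_pF^1.
\end{equation}

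The number $(e^{\pm2\pi i/3}-1)k$ can be real only if $\arg k$ is an even multiple of $\pi/12$. The number $(e^{\pm2\pi i/3}-1)k^2$ can be real only if $\arg k$ is an odd multiple of $\pi/12$. Hence $\{|k|>1/2\}$ is covered by finitely many fixed open sectors, on each of which there is $j\in\{1,2\}$ such that both entries of $\Delta_j$ have real part at least $c|k|^j$ in absolute value.

\emph{Step 2. Solutions in a sector.} Fix such a sector $\Sigma$ with its index $j$, and let $j'$ be the other index. On each segment of $Q_S$ in the direction $j$, solve $p=\mathcal Kf^j(z,p)$ by contraction. This gives a solution $p^\Sigma$ of the $j$-th equation in (\ref{ric}), holomorphic in $k$. Differentiating the fixed point equation, we get
\[
|p^\Sigma|+|\partial_{j'}p^\Sigma|\le C\varepsilon|k|^{-2}.
\]
The defect $d=\partial_{j'}p^\Sigma-F^{j'}(z,p^\Sigma)$ is therefore bounded by $C\varepsilon$. By (\ref{flat}) it solves $\partial_jd=F^j_p\,d$. Hence (\ref{dich}) gives $|d|\le Ce^{-c|k|S}$ on $Q_{S/2}$. So $p^\Sigma$ solves both equations (\ref{ric}) on $Q_{S/2}$ up to this error.

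Let $\Sigma'$ be a sector which overlaps $\Sigma$. Apply (\ref{dich}) to $p^\Sigma-p^{\Sigma'}$ in the direction $j$, and then use (\ref{ric}) for the derivatives. We obtain
\[
\|p^\Sigma-p^{\Sigma'}\|_{C^1(Q_{S/4})}\le Ce^{-c|k|S}\qquad\text{for }k\in\Sigma\cap\Sigma'.
\]

\emph{Step 3. Gluing.} Let $\tilde p=\sum\vartheta_\Sigma p^\Sigma$, where $\vartheta_\Sigma(\arg k)$ is a smooth partition of unity. Then $\partial_{\bar k}\tilde p=O(e^{-c|k|S})$ in $C^1(Q_{S/4})$. The function
\[
p(z,k)=\tilde p(z,k)-\frac1{\pi k^4}\iint_{|\zeta|>1/2}\frac{\zeta^4\,\partial_{\bar\zeta}\tilde p(z,\zeta)}{k-\zeta}\,d\re\zeta\,d\im\zeta
\]
is holomorphic in $|k|>1/2$, and $p-p^\Sigma=O(e^{-cS}|k|^{-4})$ in $C^1(Q_{S/4})$. Thus $|p|\le C\varepsilon|k|^{-2}$, and $p$ solves both equations (\ref{ric}) with error $O(e^{-cS}|k|^{-2})$. Set
\[
X=\frac{e(k)+p_1e(k')+p_2e(k'')}{1+p_1+p_2}.
\]
This gives (b) and the two inequalities in (a).

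At infinity we have convergent expansions $m=k+m_1k^{-1}+\cdots$ and $n=k^2+n_0+\cdots$, which can be differentiated in $z$. The last two components of the $x$-equation are
\[
m_x=i\left(n-\tfrac q2-m^2\right)+O(k^{-1}),\qquad n_x=i\left(\lambda-v-\tfrac q2m-mn\right)+O(1).
\]
They give $2m_1=n_0-\frac q2$ and $m_1+n_0=3\kappa^2-\frac q2$. Hence $m_1=u/2$ and $n_0=s$, which completes (a).

\emph{Step 4. Orthogonality.} The function $\varpi(z)=\langle X(z,k),X(z,\bar l)\rangle$ is bounded. By (b) and the identities $A^\#=A$, $B^\#=B$,
\[
\varpi_x=-i\left(k-l+O(\varepsilon)\right)\varpi+O(e^{-cS}),\qquad
\varpi_y=i\left(k^2-l^2+O(\varepsilon)\right)\varpi+O(e^{-cS}).
\]
By Step 1, one of $|\im(k-l)|$ and $|\im(k^2-l^2)|$ is at least $c$. Now (c) follows from (\ref{dich}).
\end{proof}

\begin{lemma}\label{matrix}
For $z\in Q_{S/4}$ there is a matrix $M(z,\lambda)$, holomorphic and invertible for $1\le|\lambda|\le\infty$, such that $M(z,\lambda(k))e(k)=\chi(z,k)X(z,k)$ with a scalar $\chi$. The matrix $M(z,\infty)$ is lower triangular with unit diagonal. Put $G=M(0,\cdot)$. On $|\lambda|=1$ we have $|M^{\pm1}|\le Ce^{C|z|}$ and
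\begin{equation}\label{data}
M\Phi_0=\Phi G+O(e^{-cS+C|z|}),\qquad G^\#G=I+O(e^{-cS}).
\end{equation}
\end{lemma}

\begin{proof}
The function $\varpi_0(k)=\langle X(0,k),X(0,\bar k)\rangle$ is holomorphic and equals $\lambda'(k)+O(\varepsilon)$. So $\chi_0=(\lambda'/\varpi_0)^{1/2}$ is holomorphic in $|k|>1/2$, with $\chi_0(\infty)=1$ and $\chi_0^*=\chi_0$. Define
\[
\chi=\chi_0\exp\left(i\int_0^x(m-k)(t,0)\,dt-i\int_0^y(n-s-k^2)(x,t)\,dt\right).
\]
By (a), $\chi(z,\infty)=1$ and $|\ln\chi|\le C(1+|z|)$. Define $M$ by $Me=\chi X$. Its form at infinity follows from (\ref{order}). Its invertibility and the bounds follow from the inequalities in (a).

By (b), the vector $e^{i\theta}\chi X=M\Phi_0e$ solves (\ref{first}) along the path from $0$ through $(x,0)$ to $z$, with error $O(e^{-cS+C|z|})$. Gronwall's inequality gives the first formula in (\ref{data}). Finally, let $k,l$ be roots over the same point of the unit circle. By (c), (\ref{gram}) and the choice of $\chi_0$,
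\[
\langle G(\lambda)e(k),G(\bar\lambda)e(\bar l)\rangle=\langle e(k),e(\bar l)\rangle+O(e^{-cS}).
\]
This is the second formula.
\end{proof}

\section{The inverse problem and approximation by lump type solutions}

In this section $\kappa>0$. Our goal is the following local version of Theorem \ref{main}.

\begin{proposition}\label{local}
There is an absolute constant $\delta>0$ such that, under (\ref{small}), some admissible $\Lambda$ satisfies $|u_\Lambda-u|\le Ce^{-cS}$ on $Q_{\delta S}$.
\end{proposition}

\subsection{Reduction of the data by Weyl subspaces}

Let $\DD_\pm=\{|\lambda|<1,\ \pm\im\lambda>0\}$. For $k=a+ib$ we have $\im\lambda(k)=b(3a^2-b^2+3\kappa^2)$. So for $\im\lambda>0$, two roots $k_1,k_2$ of $\lambda(k)=\lambda$ lie in the upper half plane, and the third root $k_3$ lies below the lower branch of the hyperbola $b^2=3a^2+3\kappa^2$. The root $k_3(\lambda)$ is simple and holomorphic up to the real axis. For real $\lambda$, the roots are $k_3$, $\bar k_3$ and a real number $k_0$. On the upper unit semicircle,
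\begin{equation}\label{gap}
\im k_1\ge0,\qquad\im k_2\ge0,\qquad\im k_3\le-\tfrac12.
\end{equation}
For $\im\lambda\ge0$ define
\[
\ell_0=\C e(k_3),\qquad P_0=\{Y:e(k_3)^TJY=0\}.
\]
By (\ref{gram}), $P_0$ contains $e(k_1)$ and $e(k_2)$, and $\C^3=\ell_0\oplus P_0$. The projection $\Pi(\lambda)$ onto $\ell_0$ along $P_0$ is holomorphic in the closed upper half plane.

Let $\im\lambda>0$. Solutions of $Y_x=iA_0Y$ starting in $\ell_0$ decay as $x\to-\infty$, and those starting in $P_0$ decay as $x\to+\infty$. So by (\ref{mono}), the form is negative on $\ell_0$ and positive definite on $P_0$. For real $\lambda$, the lines $\ell_0$ and $P_0^\perp=\C e(\bar k_3)$ are null.

\begin{lemma}\label{weyl}
There are a matrix $N(\lambda)$, holomorphic and invertible on $\overline{\DD}_+$, and a continuous map $g:\partial\DD_+\to GL_3(\C)$ such that
\begin{itemize}
\item[(i)] $h:=N^{-1}g$ commutes with $\Pi$;
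\item[(ii)] $g^\#g=I$ on $[-1,1]$;
\item[(iii)] $g=G+O(e^{-cS})$ on the upper semicircle.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=\delta_1S$, where $\delta_1$ is a small absolute constant fixed below. Let $U$ be a constant $J$-unitary matrix with $|U-I|\le e^{-S}$. Put
\[
g_-=\Phi((-\rho,0),\lambda)^{-1},\qquad g_+=U\Phi((\rho,0),\lambda)^{-1},
\]
\[
\ell=g_-\ell_0,\qquad P=g_+P_0,\qquad N=g_-\Pi+g_+(I-\Pi).
\]

\emph{Step 1. $N$ is invertible.} We must show that $\ell\not\subset P$. If $\im\lambda>0$, then (\ref{mono}) shows that $\ell$ is negative and $P$ is positive definite, which is enough.

If $\lambda$ is real, then $g_\pm$ are $J$-unitary, so $\ell$ and $P^\perp$ are null lines. In signature $(2,1)$, two null lines are orthogonal only when they coincide. So we need $\ell\neq P^\perp$. The null lines form a three dimensional sphere, on which the $J$-unitary group acts transitively. Hence for each $\lambda$, the matrices $U$ for which $\ell=P^\perp$ form a submanifold of codimension $3$, depending smoothly on $\lambda$. The union of these submanifolds over $\lambda\in[-1,1]$ has measure zero. We choose $U$ outside it.

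\emph{Step 2. On the semicircle, $\ell$ and $P$ are within $O(e^{-cS})$ of $G\ell_0$ and $GP_0$.} On the $x$-axis write $X_j(x)=X((x,0),k_j)$ and
\[
\mu_j(x)=\chi_0(k_j)\exp\left(i\int_0^xm((t,0),k_j)\,dt\right).
\]
By (\ref{data}),
\[
\Phi^{-1}X_j(x)=\mu_j(x)^{-1}Ge(k_j)+O(e^{-cS+C|x|}).
\]
By (\ref{gap}) and Proposition \ref{wave}(a), for $j=1,2$ we have
\[
|\mu_3(-\rho)/\mu_j(-\rho)|+|\mu_j(\rho)/\mu_3(\rho)|\le Ce^{-\rho/4}.
\]
Since $X_j=e(k_j)+O(\varepsilon)$, the line $\ell_0$ is spanned by a vector
\[
X_3(-\rho)+O(\varepsilon)X_1(-\rho)+O(\varepsilon)X_2(-\rho),
\]
and $P_0$ is spanned by vectors $X_j(\rho)+O(\varepsilon)X_3(\rho)$, $j=1,2$. Apply $\mu_3(-\rho)g_-$ to the first vector and $\mu_j(\rho)g_+$ to the other two. The results are $Ge(k_3)$ and $Ge(k_j)$, up to an error $O(e^{-\rho/4}+e^{-cS+C\rho})$. The claim follows once $\delta_1$ is small.

\emph{Step 3. Construction of $g$.} Condition (i) says that $g\ell_0=\ell$ and $gP_0=P$. Consider first $\lambda=\pm1$. By Step 2 and (\ref{data}), the vectors $Ge(k_3)$, $Ge(\bar k_3)$, $Ge(k_0)$ lie within $O(e^{-cS})$ of the lines $\ell$, $P^\perp$, $(\ell+P^\perp)^\perp$. Project them onto these lines. The only nonzero products among the projected vectors are the product of the first two and the square of the third. By (\ref{gram}), the same is true of $e(k_3),e(\bar k_3),e(k_0)$. After multiplying the last two projected vectors by factors $1+O(e^{-cS})$, the two Gram matrices agree. This defines $J$-unitary matrices $g(\pm1)=G(\pm1)+O(e^{-cS})$ satisfying (i).

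On the semicircle, let $\tilde G$ be $G$ plus an affine function of $\re\lambda$, chosen so that $\tilde G(\pm1)=g(\pm1)$. Let $\Pi'$ be the projection onto $\ell$ along $P$, and set
\[
g=\Pi'\tilde G\,\Pi+(I-\Pi')\tilde G(I-\Pi).
\]
This satisfies (i), and (iii) follows from Step 2.

On $[-1,1]$, the $J$-unitary maps sending $\ell_0$ to $\ell$ and $P_0^\perp$ to $P^\perp$ form a bundle with fibre $\C^*\times S^1$. Indeed, the image of $e(k_3)$ is any nonzero vector of $\ell$. It determines the image of $e(\bar k_3)$, and the image of $e(k_0)$ is determined up to a phase. The fibre is connected, so there is a continuous section joining $g(-1)$ to $g(1)$.
\end{proof}

\subsection{Moving the singularities to the branch point}

Let $\lambda_*=\lambda(i\kappa)=2i\kappa^3\in\DD_+$. The roots over $\lambda_*$ are the double root $i\kappa$ and $k_3=-2i\kappa$. We use the following theorem of Walsh \cite[Chapter II]{Walsh}. If $\lambda_*$ lies inside a Jordan curve, then every continuous function on the curve is a uniform limit of Laurent polynomials in $t=\lambda-\lambda_*$.

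\begin{lemma}\label{runge}
The loop $h$ is a uniform limit on $\partial\DD_+$ of matrices $\tilde h$ which are holomorphic and invertible on $\overline{\DD}_+\setminus\{\lambda_*\}$ and have the following property. There are an admissible $\Lambda$ and a function $\gamma(k)$, holomorphic outside $\{\pm i\kappa,\pm2i\kappa\}$ with $\gamma(\infty)=1$, such that the row vector $\mathbf a(z,\lambda)$ defined by
\[
\mathbf a(z,\lambda(k))\,e(k)=\gamma(k)\psi_\Lambda(z,k)
\]
satisfies: $\mathbf a\tilde h^{-1}$ is holomorphic at $\lambda_*$, and $\mathbf a\tilde h^\#$ is holomorphic at $\bar\lambda_*$.
\end{lemma}

\begin{proof}
The components $(Y_1,Y_2)$ are holomorphic coordinates on $P_0$. In them, $e(k_j)$ becomes $(1,k_j)^T$ for $j=1,2$. By Lemma \ref{weyl}(i), $h$ consists of a loop $h_1$ in $GL_2(\C)$, acting on $P_0$, and a loop $h_2$ in $\C^*$, acting on $\ell_0$. Taking logarithms of the determinants, we write
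\[
h_1=e^{f_1}\diag(t^{\nu_1},1)\,\sigma,\qquad h_2=e^{f_2}t^{\nu_2},
\]
with integers $\nu_1,\nu_2$, continuous functions $f_1,f_2$, and a continuous loop $\sigma$ in $SL_2(\C)$.

Since $SL_2(\C)$ is simply connected, $\sigma$ is a finite product of loops close to $I$. By Gauss elimination, each of these is a finite product of unipotent triangular matrices with continuous entries. Approximate these entries, and $f_1,f_2$, by Laurent polynomials in $t$. We obtain $\tilde h$ with blocks
\[
\tilde h_1=e^{\tilde f_1}T,\qquad\tilde h_2=e^{\tilde f_2}t^{\nu_2},
\]
where $\tilde f_1,\tilde f_2$ and the entries of $T^{\pm1}$ are Laurent polynomials. Choose $\nu$ such that $t^\nu T^{\pm1}$ are polynomials.

Let $R(k)$ be the sum of the principal part of $\tilde f_1(\lambda(k))$ at $i\kappa$ and that of $\tilde f_2(\lambda(k))$ at $-2i\kappa$. Put
\[
\gamma=\left(\frac{k+i\kappa}{k-i\kappa}\right)^{2\nu}\left(\frac{k+2i\kappa}{k-2i\kappa}\right)^{\nu_2}e^{R-R^*}.
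\]
Then $\gamma\gamma^*=1$ and $\gamma(\infty)=1$. Up to holomorphic nonvanishing factors, $\gamma$ equals $t^{-\nu}e^{\tilde f_1}$ near $i\kappa$ and $\tilde h_2$ near $-2i\kappa$. Define
\[
\Lambda=\left\{\gamma^{-1}\,\mathbf b(\lambda)\tilde h_1(\lambda)(1,k)^T:\ \mathbf b\text{ a row of length two, holomorphic at }\lambda_*\right\}.
\]
Every element of $\OO$ has the form $\mathbf b(\lambda)(1,k)^T$. Hence $t^{2\nu}\OO\subset\Lambda\subset\OO$. Clearly $\lambda\Lambda\subset\Lambda$, so $\Lambda$ is admissible.

Now consider a function $\phi$ defined in punctured neighborhoods of $i\kappa$ and $-2i\kappa$. By the block structure of $\tilde h$, it has the form $\mathbf b\tilde he$, with a row $\mathbf b$ of length three holomorphic at $\lambda_*$, if and only if
\begin{equation}\label{lattice}
\gamma^{-1}\phi\in\Lambda\ \text{ at }i\kappa,\qquad\gamma^{-1}\phi\text{ is holomorphic at }-2i\kappa.
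\end{equation}
By Lemma \ref{lump}, $\phi=\gamma\psi_\Lambda$ satisfies (\ref{lattice}). So $\mathbf a\tilde h^{-1}$ is holomorphic at $\lambda_*$.

Next, let $\phi=\mathbf b\tilde he$ with any holomorphic $\mathbf b$. Then $\phi\,(\gamma\psi_\Lambda)^*=(\gamma^{-1}\phi)\psi_\Lambda^*$. By (\ref{lattice}) and (\ref{cond}), this function has zero residue at $i\kappa$ and at $-2i\kappa$. It follows from (\ref{gram}) that $\sum_je(k_j)e(k_j)^T/\lambda'(k_j)=J$. So the sum of the two residues is
\[
\Res_{\lambda_*}\ \mathbf b(\lambda)\tilde h(\lambda)J\,\mathbf a(\bar\lambda)^\dagger\,d\lambda.
\]
As this vanishes for every $\mathbf b$, the vector $\tilde h(\lambda)J\mathbf a(\bar\lambda)^\dagger$ is holomorphic at $\lambda_*$. Taking adjoints, $\mathbf a\tilde h^\#$ is holomorphic at $\bar\lambda_*$.
\end{proof}

\subsection{Comparison of the two solutions}

\begin{proof}[Proof of Proposition \ref{local}]
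Take $\tilde h$, $\Lambda$, $\gamma$, $\mathbf a$ from Lemma \ref{runge}, and put $\tilde g=N\tilde h$. Let $\mathbf a^{(1)}=\mathbf a$ and $\mathbf a^{(2)}=D\mathbf a$. Both rows are holomorphic outside $\{\lambda_*,\bar\lambda_*\}$. Since $\tilde h$ does not depend on $z$, both satisfy the conclusions of Lemma \ref{runge} at these two points. For $j=1,2$ and $z\in Q_{\delta S}$, define
\[
E_j(\lambda)=
\begin{cases}
\mathbf a^{(j)}\,\Phi_0^{-1}M^{-1},&|\lambda|>1,\\
\mathbf a^{(j)}\,\tilde g^{-1}\Phi^{-1},&\lambda\in\DD_+,\\
\mathbf a^{(j)}\,\tilde g^{\#}\,\Phi^{-1},&\lambda\in\DD_-.
\end{cases}
\]
These rows are holomorphic in each of the three regions and continuous up to the boundary. For $|\lambda|>1$,
\begin{equation}\label{link}
\chi\,E_jX=E_jMe=\gamma e^{-i\theta}D^{j-1}\psi_\Lambda=k^{j-1}\left(1+O(k^{-1})\right).
\end{equation}
By (\ref{order}) and the form of $M(z,\infty)$, the $E_j$ are holomorphic at infinity, with
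\[
E_1(\infty)=(1,0,0),\qquad E_2(\infty)=(\xi,1,0)\quad\text{for some }\xi\in\C.
\]

Let $\Theta$ be the union of the unit circle, oriented counterclockwise, and $[-1,1]$, oriented from right to left. On $\Theta$ we have $E_{j,+}=E_{j,-}V$, where
\[
V=
\begin{cases}
M\Phi_0\,\tilde g^{-1}\Phi^{-1}&\text{on the upper semicircle},\\
M\Phi_0\,\tilde g^\#\Phi^{-1}&\text{on the lower semicircle},\\
\Phi\,\tilde g\tilde g^\#\Phi^{-1}&\text{on }[-1,1].
\end{cases}
\]
If $\tilde g$ is replaced by $g$, then (\ref{data}) and Lemma \ref{weyl} show that $V=I$ on the segment and $V=I+O(e^{-cS+C|z|})$ on the circle. We fix $\delta$ small, and then take $\tilde h$ sufficiently close to $h$. This gives
\[
\|V-I\|_{L^\infty(\Theta)}\le\eta:=Ce^{-cS}\qquad\text{for all }z\in Q_{\delta S}.
\]
By Cauchy's formula,
\[
E_j(\lambda)-E_j(\infty)=\frac1{2\pi i}\int_\Theta\frac{E_{j,-}(\zeta)\,(V(\zeta)-I)}{\zeta-\lambda}\,d\zeta.
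\]
The boundary values of the Cauchy integral define bounded operators on $L^2(\Theta)$. Hence $\|E_{j,-}-E_j(\infty)\|_{L^2}\le C\eta\|E_{j,-}\|_{L^2}$, and so $\|E_{j,-}\|_{L^2}\le C|E_j(\infty)|$. The coefficient of $\lambda^{-1}$ in $E_j$ is therefore $O(\eta|E_j(\infty)|)$.

Using Proposition \ref{wave}(a), we find
\[
E_1X=1+\frac{b_1}k+\frac{b_2}{k^2}+O(k^{-3}),\qquad
E_2X=k+\xi+\frac{u/2+b_3}k+O(k^{-2}),
\]
with $b_1,b_2=O(\eta)$ and $b_3=O(\eta(1+|\xi|))$. On the other hand, (\ref{link}) and (\ref{mlump}) give
\[
E_2X=\left(k+\frac{u_\Lambda}{2k}+O(k^{-2})\right)E_1X.
\]
Comparing coefficients, $\xi=b_1$ and $u_\Lambda-u=2(b_3-b_2)=O(\eta)$.
\end{proof}

\section{Proof of the main theorems}

We first record an interior estimate.

\begin{lemma}\label{reg}
Let $0\le\kappa\le1$, and let $u$ solve (\ref{B}) in $Q_2$ in the sense of distributions, with $|u|\le M_0$. Then $u$ is smooth in the interior, and $\|u\|_{C^j(Q_1)}\le C(j,M_0)\|u\|_{L^\infty(Q_2)}$ for every $j$.
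\end{lemma}

\begin{proof}
Let $\mathcal P_\pm=\sqrt3\,\partial_y\pm\partial_x^2$ and $f=3u^2-12\kappa^2u$. The equation reads $\mathcal P_+\mathcal P_-u=\frac12(\mathcal P_+-\mathcal P_-)f$. Let $\zeta$ be a cutoff function, and let $w_\pm$ be the backward and forward heat potentials solving $\mathcal P_\pm w_\pm=\zeta f$. Where $\zeta=1$, the function $u-\frac12(w_--w_+)$ is annihilated by the hypoelliptic operator $\mathcal P_+\mathcal P_-$. Parabolic Schauder estimates and a bootstrap argument finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A locally uniform limit of solutions is a distributional solution, and by Lemma \ref{reg} the convergence holds in $C^\infty_{loc}$. It remains to approximate a given solution. We work with (\ref{B}) and $12\kappa^2=1$.

Fix $b>0$, and put $T=b/\delta$ and $S=TK^2$, with $K$ large. Let $u_K$ be given by (\ref{scale}). On $Q_{4S}$ it involves only the values of $u$ on $\{|x|\le4TK,\ |y|\le4T\}$. Apply (\ref{growth}) on this strip, where we may assume $\alpha\ge0$. Together with Lemma \ref{reg}, it gives
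\[
\|u_K\|_{C^3(Q_{3S})}\le\varepsilon_K:=C_1K^{\alpha-2},
\]
with $C_1$ independent of $K$.

Let $v$ be the function associated with $u_K$ by (\ref{sys}), with $v(0)=0$. Let $v^r$ be its mollification at scale $r$. By (\ref{sys}), the components of $\nabla v$ are $O(\varepsilon_K)$, and they are also first derivatives of functions which are $O(\varepsilon_K)$. Hence, on $Q_S$,
\[
|v-v^1|\le C\varepsilon_K,\qquad|\nabla v^r|+|\partial_rv^r|\le C\varepsilon_K/r\quad\text{for }1\le r\le S.
\]
Integrating in $r$, and using the gradient bound at $r=S$, we get $|v|\le C\varepsilon_K\ln S$ on $Q_S$. This tends to zero as $K\to\infty$.

So (\ref{small}) holds for $u_K$, $v$ and $\kappa/K$ when $K$ is large. Apply Proposition \ref{local} and undo the scaling. We obtain a solution $u_\Lambda$ of (\ref{B}), with the original $\kappa$, such that
\[
|u_\Lambda-u|\le CK^2e^{-cTK^2}\qquad\text{for }|x|\le bK,\ |y|\le b.
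\]
By Lemma \ref{lump} it is of lump type, with a positive polynomial tau function. Since $b$ and $K$ are arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By the Weierstrass theorem, it suffices to approximate a real polynomial $f$ on $[-b,b]$. The idea is to let the imaginary part of $x$ play the role of $y$.

Let $12\kappa^2=1$ and $S=bK/\delta$. Regard $Q_S$ as a subset of $\C$, with coordinate $\zeta=x+iy$. Form the matrix $A$ with the parameter $\kappa/K$ and with
\[
u(\zeta)=K^{-2}f(\zeta/K),\qquad v=0.
\]
Then $u$ and $u'$ are $O(K^{-2})$ on $Q_S$. Replace (\ref{first}) by the compatible system $Y_x=iAY$, $Y_y=-AY$.

In (\ref{ric}) we now have $F^2=iF^1$. The numbers $k'-k$ and $k''-k$ make an angle close to $\pi/3$. So for each $k$, either both imaginary parts or both real parts are at least $c|k|$ in absolute value. Thus there is again a covering by sectors with a dichotomy, of rate $c|k|$ in both cases. Steps 1--3 of Proposition \ref{wave} then give a vector $X$ satisfying (a) and, on $|\lambda|=1$,
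\[
X_x=i(A-m)X+O(e^{-cS}),\qquad X_y=-(A-m)X+O(e^{-cS}).
\]
For (c) we use $\varpi(\zeta)=\langle X(\zeta,k),X(\bar\zeta,\bar l)\rangle$. Since $f$ is real, $A(\bar\zeta,\bar\lambda)^\dagger J=JA(\zeta,\lambda)$. Hence
\[
\varpi_x=-i(k-l+O(\varepsilon))\varpi+O(e^{-cS}),\qquad\varpi_y=(k-l+O(\varepsilon))\varpi+O(e^{-cS}),
\]
and (\ref{dich}) applies to one of these two equations.

For points $z=(x,0)$, Lemma \ref{matrix} and all of Section 4 use only (a), (c), the $x$-equation in (b), and the fact that $u,v$ are real on the $x$-axis. So there is an admissible $\Lambda$ with $|u_\Lambda(x,0)-u(x)|\le Ce^{-cS}$ for $|x|\le\delta S$. After undoing the scaling, the error on $[-b,b]$ is at most $CK^2e^{-cbK/\delta}$, which tends to zero.
\end{proof}

For the last theorem we recall the following facts from \cite[Sections 3 and 5]{SW}. Write $L^2(\{|k|=1\})=\mathcal H_+\oplus\mathcal H_-$, where $\mathcal H_+$ is spanned by the powers $k^j$ with $j\ge0$. Let $W$ be the graph of a Hilbert--Schmidt operator from $\mathcal H_+$ to $\mathcal H_-$. There is an entire function $\tau_W(t_1,t_2)$, given by a Fredholm determinant, which is nonzero exactly when $e^{-t_1k-t_2k^2}W$ is complementary to $\mathcal H_-$. In that case $W$ contains a unique element $e^{t_1k+t_2k^2}(1+\chi_1k^{-1}+\cdots)$, and $\chi_1=-\partial_{t_1}\ln\tau_W$.

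\begin{proof}[Proof of Theorem \ref{entire}]
If $u$ solves (\ref{B}), then $u-2\kappa^2$ solves (\ref{B}) with $\kappa=0$ and the same $v$. This change multiplies $\tau$ by $e^{-\kappa^2x^2/2}$, so we may assume $\kappa=0$. By Lemma \ref{reg} and scaling, we may also assume that (\ref{small}) holds on the whole plane.

We repeat Section 3 with $S=\infty$, using the operator $\mathcal K$ on whole lines. Letting $T\to\infty$ in (\ref{dich}), we see that the defects vanish and that the functions $p^\Sigma$ agree on the overlaps. Thus $M\Phi_0=\Phi G$ holds exactly, for all $z\in\R^2$.

Identify functions on $|k|=1$ with rows through $f=\mathbf a(k^3)e(k)$. Then $\mathcal H_+$ corresponds to the rows holomorphic in the unit disc, and $\mathcal H_-$ to the rows holomorphic outside it and vanishing at infinity. Right multiplication by $M(z,\cdot)$ is an automorphism of $L^2$ which maps $\mathcal H_-$ onto itself. So $\mathcal H_+M(z,\cdot)$ is complementary to $\mathcal H_-$. In particular $W=\mathcal H_+G$ is a graph over $\mathcal H_+$, and the corresponding operator is Hilbert--Schmidt because $G$ is analytic on the circle. Since $\Phi$ is entire and invertible,
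\[
e^{-i\theta}W=\mathcal H_+G\Phi_0^{-1}=\mathcal H_+\Phi^{-1}M=\mathcal H_+M(z,\cdot).
\]
Therefore the entire function $\tau(x,y)=\tau_W(ix,-iy)$ has no real zeros.

The first row of $M$ shows that $e^{i\theta}\chi\in W$. Hence $\chi=1+ik^{-1}\partial_x\ln\tau+\cdots$. Finally, $D\chi/\chi=m-k=u/(2k)+O(k^{-2})$, which gives $u=2\partial_x^2\ln\tau$.
\end{proof}

\end{document}
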